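# Short proofs of the orbit and conjugacy theorems for groups generated by symplectic transvections

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note concerns the following result of B. Shapiro, M. Shapiro, Vainshtein and Zelevinsky [SSVZ]. Each reduced word $\mathbf i$ for a pair $(u,v)$ of elements of a simply-laced Coxeter group determines a group $\Gamma_{\mathbf i}\subset GL_m(\mathbb Z)$ generated by symplectic transvections. Up to conjugacy, this group depends only on $(u,v)$. If the graph of its generators is connected and contains an induced $E_6$, then its reduction modulo $2$ has $3\cdot 2^s$ orbits, where $s$ is the number of simple reflections involved in $u$ or $v$.

The count comes from a description of the orbits for an arbitrary such graph (Theorem 3.3 below), which we regard as the main theorem. Its proof in [SSVZ] starts from the case where the centers of the transvections span the whole space, and extends it by a case analysis of "weakly orthogonal" families. The spanning case holds most of the difficulty and is quoted from Janssen [J] and [SSV].

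Brown and Humphries [BH] treat the spanning case by transforming the graph into a tree and then into a normal form. See [S, §2] for an account, and [C1] for a shorter reduction to trees. Among recent treatments, [C2] uses Hall's classification of cotriangular spaces, and [GHZ] builds on [J, BH, S, C1].

We prove the general case directly, without normal forms, classification theorems or the Arf invariant, and without distinguishing cases according to the kernel of the form. The span $E$ of the $E_6$ subgraph splits off as an orthogonal summand. Its six transvections handle each coset of $E$, and a single further transvection takes us from one coset to the next. The argument occupies Section 5.2 and quotes no earlier result.

Some ingredients are classical. The quadratic invariant and the orbit $\Delta$ come from [J, BH]. Lemma 5.1 is the action of the Weyl group of $E_6$ on 27 lines and 36 double-sixes. Splitting off a fixed unimodular piece is a familiar device for integral vanishing lattices [E]. The contribution here is the passage from $E$ to the whole space in Lemmas 5.2 and 5.3.

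We also give a short proof of the conjugacy theorem. It replaces the study in [SSVZ] of planar strips and of the change of the graph under moves by a computation with three vectors. The half-integral form we use is known in several guises: see [SSVZ, Remark 5.2], the quantum tori of [B], and the Poisson brackets of [KZ, FG]. Our changes of basis are the usual mutations in other coordinates. The saving comes from using these coordinates together with a larger generating set for $\Gamma_{\mathbf i}$.

Section 2 fixes notation and Section 3 states the theorems. They are proved in Sections 4 and 5, which are independent of each other. Section 6 recalls the geometric application.

## 2. Definitions

### 2.1. Simply-laced Coxeter groups

Let $\Pi$ be a finite simple graph. Its Coxeter group $W$ has an involutive generator $s_i$ for each vertex $i$. For $i\ne j$, the product $s_is_j$ has order $3$ if $i,j$ are adjacent, and order $2$ otherwise.

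For $u,v\in W$, let $R(u,v)$ consist of all shuffles $\mathbf i=(i_1,\dots,i_m)$ of a reduced word for $u$, written in letters $-i$, with a reduced word for $v$, written in letters $+i$. An index $k$ has a *level* $|i_k|\in\Pi$ and a *sign* $\varepsilon_k=\pm1$. There are two kinds of moves in position $k$.

- A *2-move* swaps $i_{k-1}$ and $i_k$. It is allowed if these letters have opposite signs, or distinct non-adjacent levels.
- A *3-move* turns $(i_{k-2},i_{k-1},i_k)=(i,j,i)$ into $(j,i,j)$. It is allowed if $i,j$ have equal signs and adjacent levels.

The 2-moves with $i_k\neq -i_{k-1}$ are *trivial*, and all other moves are *non-trivial*. By Tits's theorem [T], applied to $W\times W$, any two words in $R(u,v)$ are joined by a chain of moves. This is the only outside result used in Section 4.

### 2.2. Groups generated by symplectic transvections

Given an alternating form $\Omega$, possibly degenerate, put $\tau_r(x)=x-\Omega(x,r)r$. This map preserves $\Omega$. For every integer $n$ and every linear automorphism $g$ preserving $\Omega$, we have
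$$\tau_{-r}=\tau_r,\qquad \tau_r^{\,n}(x)=x-n\,\Omega(x,r)r,\qquad g\tau_rg^{-1}=\tau_{g(r)}. \tag{2.1}$$

A finite directed graph $\Sigma$ defines the form $\Omega_\Sigma=\sum_{k\to l}\xi_k\wedge\xi_l$ on $\mathbb Z^\Sigma$, where the $\xi_k$ are the coordinates in the standard basis $(e_k)$. For a set $B$ of vertices, $\Gamma_{\Sigma,B}$ is the group generated by the $\tau_{e_k}$ with $k\in B$. Its reduction modulo $2$ is written $\Gamma_{\Sigma,B}(\mathbb F_2)$.

The graph $E_6$ consists of a path $b_1,\dots,b_5$ and a vertex $b_6$ joined to $b_3$. A graph is *$E_6$-compatible* if it is connected and has $E_6$ as an induced subgraph, directions being ignored.

## 3. Main results

The constructions and statements of this section are those of [SSVZ].

### 3.1. The graph $\Sigma(\mathbf i)$

Fix $\mathbf i\in R(u,v)$. Let $l^-$ be the last index before $l$ on the same level, with $l^-=0$ if there is none. The indices with $l^->0$ are called *bounded*, and they form the set $B(\mathbf i)$.

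Define an alternating form $\Omega_{\mathbf i}$ on $\mathbb Z^m$ by letting $\Omega_{\mathbf i}(e_k,e_l)$, for $k<l$, be

1. $\varepsilon_k$, if $k=l^-$;
2. $-\varepsilon_k$, if the levels of $k,l$ are adjacent, $k^-<l^-<k$, and $\varepsilon_{l^-}=\varepsilon_k$;
3. $-\varepsilon_k$, if the levels of $k,l$ are adjacent, $l^-<k^-$, and $\varepsilon_{k^-}=-\varepsilon_k$;

and $0$ otherwise. The graph $\Sigma(\mathbf i)$ on $\{1,\dots,m\}$ has an arrow $a\to b$ exactly when $\Omega_{\mathbf i}(e_a,e_b)=1$. Put $\Gamma_{\mathbf i}=\Gamma_{\Sigma(\mathbf i),B(\mathbf i)}$.

### 3.2. Conjugacy theorems

**Theorem 3.1** ([SSVZ, Theorem 3.7]). *The groups $\Gamma_{\mathbf i}$ with $\mathbf i\in R(u,v)$ are all conjugate in $GL_m(\mathbb Z)$.*

The conjugating maps can be made explicit. Let $\mathbf i'$ arise from $\mathbf i$ by a move in position $k$. For a trivial move, let both $\varphi^+$ and $\varphi^-$ swap $e_{k-1}$ with $e_k$ and fix the other basis vectors. For a non-trivial move, let $\sigma$ be the identity (2-move) or the transposition $(k-2,k-1)$ (3-move). Put $\varphi^\pm(e_k)=-e_k$ and, for $a\ne k$,
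$$\varphi^\pm(e_a)=e_{\sigma(a)}+\max\bigl(0,\pm\Omega_{\mathbf i}(e_a,e_k)\bigr)\,e_k .$$

**Theorem 3.2** ([SSVZ, Theorem 3.8]). *Both $\varphi^+$ and $\varphi^-$ lie in $GL_m(\mathbb Z)$, and $\varphi^\pm\,\Gamma_{\mathbf i}\,(\varphi^\pm)^{-1}=\Gamma_{\mathbf i'}$.*

### 3.3. Orbits over $\mathbb F_2$

Let $V$ be a finite-dimensional $\mathbb F_2$-space with an alternating form $\Omega$. Let $B\subset V$ be linearly independent, with span $U$. We view $B$ as a graph, joining $b$ and $b'$ when $\Omega(b,b')=1$. Let $\Gamma$ be generated by the $\tau_b$, $b\in B$. It preserves every coset of $U$, and its space of fixed vectors is $V^\Gamma=U^\perp$.

Choose $Q:V\to\mathbb F_2$ with
$$Q(x+y)=Q(x)+Q(y)+\Omega(x,y),\qquad Q(b)=1\quad(b\in B).$$
This is possible because the values of such a quadratic form can be prescribed freely on a basis. If $b\in B$ and $\Omega(x,b)=1$, then $Q(x+b)=Q(x)$. Hence $Q$ is $\Gamma$-invariant.

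**Theorem 3.3** ([SSVZ, Theorem 6.2]). *Let $B$ be $E_6$-compatible. For each $v\in V$, the set $(v+U)\setminus V^\Gamma$ consists of exactly two $\Gamma$-orbits, one with $Q=0$ and one with $Q=1$.*

**Corollary 3.4** ([SSVZ, Theorem 3.11]). *If a set $B$ of vertices induces an $E_6$-compatible subgraph of $\Sigma$, then $\Gamma_{\Sigma,B}(\mathbb F_2)$ has*
$$2^{\#(\Sigma\setminus B)}\left(2+2^{\dim(\mathbb F_2^B\cap\operatorname{Ker}\overline\Omega)}\right)$$
*orbits in $\mathbb F_2^\Sigma$, where $\overline\Omega$ is $\Omega_\Sigma$ modulo $2$.*

**Corollary 3.5** ([SSVZ, Corollary 3.12]). *If $B(\mathbf i)$ induces an $E_6$-compatible subgraph of $\Sigma(\mathbf i)$, then $\Gamma_{\mathbf i}(\mathbb F_2)$ has $3\cdot2^s$ orbits in $\mathbb F_2^m$, where $s$ is the number of levels occurring in $\mathbf i$.*

## 4. Proofs of results in Section 3.2

### 4.1. Another description of $\Gamma_{\mathbf i}$

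Put $f_0=0$ and $f_k=e_k+f_{k^-}$. Then $f_1,\dots,f_m$ is a basis of $\mathbb Z^m$. Let $C_{kl}$ be $2$, $-1$ or $0$ according as the levels of $k$ and $l$ are equal, adjacent, or neither. Define an alternating form $\omega$ on $\mathbb Q^m$ by
$$\omega(f_k,f_l)=\tfrac12\,\varepsilon_kC_{kl}\qquad(1\le k<l\le m), \tag{4.1}$$
and write $t_r$ for its transvections.

**Lemma 4.1.** *If $l$ is bounded, then $\omega(\,\cdot\,,e_l)=\Omega_{\mathbf i}(\,\cdot\,,e_l)$. The group $\Gamma_{\mathbf i}$ is generated by the $t_{f_l-f_k}$, taken over all pairs $k<l$ on the same level.*

*Proof.* Put $\varepsilon_0=0$. Since $e_l=f_l-f_{l^-}$, formula (4.1) gives, for $0\le p<l$,
$$\omega(f_p,e_l)=\begin{cases}0,&p<l^-,\\ \varepsilon_p,&p=l^-,\\ \tfrac12C_{pl}(\varepsilon_p+\varepsilon_{l^-}),&p>l^-.\end{cases}$$
Let $k<l$, with at least one of the two bounded, so that $k^-\ne l^-$. Subtracting the value at $p=k^-$ from the value at $p=k$, we get
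$$\omega(e_k,e_l)=\begin{cases}0,&k<l^-,\\ \varepsilon_k,&k=l^-,\\ \tfrac12C_{kl}(\varepsilon_k+\varepsilon_{l^-}),&k^-<l^-<k,\\ \tfrac12C_{kl}(\varepsilon_k-\varepsilon_{k^-}),&l^-<k^-.\end{cases}$$
In the last two cases $l^-<k<l$, so the levels of $k$ and $l$ differ. These are therefore the values of $\Omega_{\mathbf i}(e_k,e_l)$, which proves the first claim.

It follows that $\Gamma_{\mathbf i}$ is generated by the $t_{f_l-f_k}$ with $k=l^->0$. If $k<p=l^-$ are on the same level, then $\omega(f_p-f_k,e_l)=\varepsilon_p$. Hence $t_{e_l}^{-\varepsilon_p}$ sends $f_p-f_k$ to $f_l-f_k$. By (2.1) and induction on $l$, we get $t_{f_l-f_k}\in\Gamma_{\mathbf i}$. ∎

### 4.2. Proof of Theorem 3.1

By Tits's theorem, we may assume that $\mathbf i'$ arises from $\mathbf i$ by one move, in position $k$. We keep the form $\omega$ of $\mathbf i$ and construct a basis $(g_p)$ of $\mathbb Z^m$ with two properties:

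(a) its Gram matrix is given by (4.1) for the word $\mathbf i'$;

(b) the $t_{g_q-g_p}$ with $|i'_p|=|i'_q|$ generate $\Gamma_{\mathbf i}$.

Let $(f'_p)$ be the basis attached to $\mathbf i'$ in Section 4.1. By Lemma 4.1, the map $\varphi:g_p\mapsto f'_p$ will then conjugate $\Gamma_{\mathbf i}$ to $\Gamma_{\mathbf i'}$.

**Case 1 (2-move).** Swap $f_{k-1}$ and $f_k$. Each vector keeps its letter, so (b) holds. Only the swapped pair changes its relative order, so (a) amounts to $(\varepsilon_{k-1}+\varepsilon_k)C_{k-1,k}=0$. This is the condition for a 2-move.

**Case 2 (3-move).** Write $(x,y,z)=(f_{k-2},f_{k-1},f_k)$, let $\varepsilon$ be the common sign of these three positions, and call all other indices *outer*. Replace $(x,y,z)$ by
$$(y,z,w),\qquad w=x+y-z .$$
From $\omega(x,y)=\omega(y,z)=-\varepsilon/2$ and $\omega(x,z)=\varepsilon$ we get $\omega(z,w)=-\varepsilon/2$ and $\omega(y,w)=\varepsilon$. For outer $p$ we have $\omega(f_p,x)=\omega(f_p,z)$, hence $\omega(f_p,w)=\omega(f_p,y)$. This proves (a).

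Since $z-x=y-w=e_k$, the transvection $t_{e_k}$ belongs to both the old and the new generating sets. The map $T=t_{e_k}^{-\varepsilon}$ fixes each outer $f_p$ and satisfies $T(x)=z$, $T(y)=w$. The two generating sets can differ only in the old generators $t_{x-f_p}$ and the new generators $t_{w-f_q}$, for outer $p,q$ on the appropriate levels. Conjugation by $T^{\pm1}$ turns these into the common generators $t_{z-f_p}$ and $t_{y-f_q}$. This proves (b). ∎

### 4.3. Proof of Theorem 3.2

We express the map $\varphi$ just constructed in the basis $(e_a)$. For a trivial move it swaps $e_{k-1}$ and $e_k$, as required.

For a non-trivial move, put $\varepsilon=\varepsilon_{k-1}$ and write $p^+$ for the next index after $p$ on its level in $\mathbf i$. Let $A=\{k-1,k^+\}$ for a 2-move and $A=\{k-2,(k-1)^+\}$ for a 3-move, omitting indices that do not exist. Substituting $e_a=f_a-f_{a^-}$ gives $\varphi(e_k)=-e_k$, $\varphi(e_a)=e_{\sigma(a)}+e_k$ for $a\in A$, and $\varphi(e_a)=e_{\sigma(a)}$ for all other $a$.

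Now put $c_p=\varepsilon\,\omega(f_p,e_k)$.

- For a 2-move, $c_p=0$ for $p<k-1$, $c_{k-1}=c_k=1$, and $c_p=C_{pk}$ for $p>k$.
- For a 3-move, $(c_{k-2},c_{k-1},c_k)=(1,-1,1)$, and all other $c_p$ vanish.

In both cases $\varepsilon\,\Omega_{\mathbf i}(e_a,e_k)=c_a-c_{a^-}$ equals $1$ exactly when $a\in A$. So $\varphi$ is $\varphi^+$ if $\varepsilon=1$, and $\varphi^-$ if $\varepsilon=-1$. The definitions give $\varphi^+=\varphi^-\circ\tau_{e_k}$, and $\tau_{e_k}\in\Gamma_{\mathbf i}$. Hence the theorem holds for both maps. ∎

## 5. Proofs of results in Section 3.3

### 5.1. Counting the orbits

We first deduce the corollaries. By Theorem 3.3, the number of orbits is $2\,|V/U|+|U^\perp|$. The map $U\to V^*$ induced by $\Omega$ has kernel $U\cap\operatorname{Ker}\Omega$, so
$$\dim U^\perp=\dim(V/U)+\dim(U\cap\operatorname{Ker}\Omega).$$
This proves Corollary 3.4.

In Corollary 3.5 there are $s$ unbounded indices, one on each level that occurs. It remains to show that $U\cap\operatorname{Ker}\overline\Omega=0$, which we do as in [SSVZ]. Let $x\in U$ be non-zero. Choose $b$ in its support with $a=b^-$ as small as possible. By rules 1–3 of Section 3.1, $b$ is a neighbor of $a$, and every other neighbor $c$ of $a$ has $c^-<a$. So $b$ is the only neighbor of $a$ in the support of $x$, and $\overline\Omega(e_a,x)=1$. ∎

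### 5.2. Proof of Theorem 3.3

Let $b_1,\dots,b_6\in B$ induce $E_6$, numbered as in Section 2.2. Let $E$ be their span, and let $\Gamma_E\subset\Gamma$ be generated by their transvections.

**Lemma 5.1.** *The group $\Gamma_E$ has two orbits in $E\setminus\{0\}$, distinguished by $Q$. The form $\Omega|_E$ is nondegenerate.*

*Proof.* Give $\mathbb F_2^6$ the alternating form $\sum_{i\ne j}x_iy_j$, and consider the basis
$$110000,\quad 011000,\quad 001100,\quad 000110,\quad 000011,\quad 111000.$$
The pairing of $x$ with the $i$-th of these vectors is $x_i+x_{i+1}$ for $i\le5$, and $x_4+x_5+x_6$ for $i=6$. So this basis has the same Gram matrix as $b_1,\dots,b_6$, and we identify the two.

The first five transvections are now the adjacent transpositions of coordinates. Hence vectors of equal weight (number of ones) lie in one orbit. The sixth transvection exchanges
$$000100\leftrightarrow111100,\qquad 100111\leftrightarrow011111,$$
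$$100100\leftrightarrow011100,\qquad 000111\leftrightarrow111111.$$
Thus the weights $1,4,5$ lie in one orbit, and so do the weights $2,3,6$. These orbits are distinguished by $Q$, since $Q(b_1+b_3)=0$ and $Q(b_1)=1$. In particular, $\Gamma_E$ fixes no non-zero vector of $E$, so $\Omega|_E$ is nondegenerate. ∎

It follows that $V=E\oplus E^\perp$. Let $X=V\setminus E^\perp$ be the set of vectors with non-zero $E$-component. The group $\Gamma_E$ fixes $E^\perp$ pointwise, and $Q(e+z)=Q(e)+Q(z)$ for $e\in E$ and $z\in E^\perp$. So Lemma 5.1 gives:

$(*)$ *Two vectors of $X$ that are congruent modulo $E$ and have the same value of $Q$ lie in the same $\Gamma$-orbit.*

Let $\Delta$ be the $\Gamma$-orbit of $b_1$. By (2.1), $\tau_r\in\Gamma$ for all $r\in\Delta$. Adjacent $b,b'\in B$ satisfy $\tau_b\tau_{b'}(b)=b'$. Since $B$ is connected, it follows that $B\subset\Delta$.

**Lemma 5.2.** *The set $\Delta\cap X$ spans $U$.*

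*Proof.* Let $U'\subset U$ be its span, and take $r\in\Delta\cap X$ and $b\in B$. The vector $\tau_b(r)$ is $r$ or $r+b$. If $b\in X$, then $b\in U'$, so $\tau_b(r)\in U'$. If $b\in E^\perp$, then $\tau_b(r)$ has the same $E$-component as $r$, so it lies in $\Delta\cap X$. Thus $U'$ is $\Gamma$-invariant. It contains $b_1$, hence $\Delta$, hence $B$. ∎

**Lemma 5.3.** *If $x\in X$ and $r\in\Delta\cap X$, then the orbit of $x$ contains a vector of $X$ congruent to $x+r$ modulo $E$.*

*Proof.* Let $x'$ and $r'$ be the $E^\perp$-components of $x$ and $r$. Put
$$x_1=b_1+\lambda b_5+x',\qquad x_2=b_2+\lambda b_5+x',\qquad \rho=b_3+\mu b_5+r' .$$
The vector $b_5$ is orthogonal to $b_1,b_2,b_3$, so $Q(x_1)=Q(x_2)=1+\lambda+Q(x')$ and $Q(\rho)=1+\mu+Q(r')$. Choose $\lambda,\mu\in\mathbb F_2$ to make these values $Q(x)$ and $Q(r)$ respectively. By $(*)$, both $x_1$ and $x_2$ lie in the orbit of $x$, and $\rho\in\Delta$. Now
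$$\Omega(x_1,\rho)+\Omega(x_2,\rho)=\Omega(b_1+b_2,b_3)=1,$$
so $\Omega(x_j,\rho)=1$ for some $j\in\{1,2\}$. Then $\tau_\rho(x_j)=x_j+\rho$ lies in the orbit of $x$ and is congruent to $x+r$ modulo $E$. Its $E$-component is $b_j+b_3+(\lambda+\mu)b_5\ne0$. ∎

We can now prove the theorem. The orbit of any $x\notin V^\Gamma$ meets $X$. Indeed, choose $b\in B$ with $\Omega(x,b)=1$ and $g\in\Gamma$ with $g(b)=b_1$. Then $\Omega(g(x),b_1)=1$, so $g(x)\in X$.

Let $x,y\in(v+U)\setminus V^\Gamma$ satisfy $Q(x)=Q(y)$. Moving them within their orbits, we may assume $x,y\in X$. By Lemma 5.2, $y=x+r_1+\dots+r_n$ with all $r_i\in\Delta\cap X$. Applying Lemma 5.3 $n$ times, we find in the orbit of $x$ a vector of $X$ congruent to $y$ modulo $E$. By $(*)$, this orbit contains $y$.

Finally, let $v'$ be the $E^\perp$-component of $v$. The vectors $v'+b_1$ and $v'+b_1+b_3$ lie in $(v+U)\cap X$, so they are not fixed by $\Gamma$. They have different values of $Q$, so both orbits occur. ∎

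**Remark 5.4.** Taking $v=0$ gives $\Delta=\{x\in U\setminus U^\perp:Q(x)=1\}$. Thus the result of Janssen that [SSVZ] uses as an input comes out as a consequence. The proof needs only that $B$ is connected and that some six vectors of $\Delta$ have the graph $E_6$. Linear independence of $B$ serves only to guarantee that $Q$ exists.

## 6. Connected components of real double Bruhat cells

Suppose that $W$ is the Weyl group of a split, simply connected, simply-laced semisimple group. Let $L^{u,v}$ be the reduced double Bruhat cell of [SSVZ, §7]. Zelevinsky [Z, Theorem 2.2] proved the conjecture made there: for each $\mathbf i\in R(u,v)$, the connected components of $L^{u,v}(\mathbb R)$ correspond bijectively to the $\Gamma_{\mathbf i}(\mathbb F_2)$-orbits in $\mathbb F_2^m$. Under the hypothesis of Corollary 3.5 there are therefore $3\cdot2^s$ components. By Section 5, this count does not depend on the classification of vanishing lattices.

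## References

[B] A. Berenstein, *Group-like elements in quantum groups, and Feigin's conjecture*, arXiv:q-alg/9605016.

[BH] R. Brown and S. Humphries, *Orbits under symplectic transvections I, II*, Proc. London Math. Soc. (3) **52** (1986), 517–531, 532–556.

[C1] H. Cuypers, *Line graphs of multi-graphs and the forbidden graph $E_6$*, arXiv:2105.08618.

[C2] H. Cuypers, *Dynamical Lie algebras generated by Pauli strings and quadratic spaces over $\mathbb F_2$*, arXiv:2603.08373.

[E] W. Ebeling, *The monodromy groups of isolated singularities of complete intersections*, Lecture Notes in Math. **1293**, Springer, 1987.

[FG] V. Fock and A. Goncharov, *Cluster $\mathcal X$-varieties, amalgamation, and Poisson–Lie groups*, in: Algebraic geometry and number theory, Progr. Math. **253**, Birkhäuser, 2006.

[GHZ] R. Gargiulo, P. Herringer and R. Zeier, *From Pauli strings to quantum dynamics: a unified characterization*, arXiv:2606.09773.

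[J] W. A. M. Janssen, *Skew-symmetric vanishing lattices and their monodromy groups*, Math. Ann. **266** (1983), 115–133.

[KZ] M. Kogan and A. Zelevinsky, *On symplectic leaves and integrable systems in standard complex semisimple Poisson–Lie groups*, Int. Math. Res. Not. (2002).

[S] A. Seven, *Orbits of groups generated by transvections over $\mathbb F_2$*, J. Algebraic Combin. **21** (2005), 449–474.

[SSV] B. Shapiro, M. Shapiro and A. Vainshtein, *Skew-symmetric vanishing lattices and intersections of Schubert cells*, arXiv:math/9802093.

[SSVZ] B. Shapiro, M. Shapiro, A. Vainshtein and A. Zelevinsky, *Simply-laced Coxeter groups and groups generated by symplectic transvections*, arXiv:math/9906203.

[T] J. Tits, *Le problème des mots dans les groupes de Coxeter*, Symposia Mathematica **1** (1969), 175–185.

[Z] A. Zelevinsky, *Connected components of real double Bruhat cells*, arXiv:math/0003231.
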